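\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hil}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\oh}{O(h^\infty)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
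\title{Singular Bohr-Sommerfeld conditions for 1D Toeplitz operators: general case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Bohr-Sommerfeld conditions near an arbitrary value of the principal symbol of a self-adjoint Toeplitz operator on a compact Riemann surface, with no assumption on the critical set. They give the spectrum in a fixed interval, with multiplicities and modulo $O(k^{-\infty})$, from local data attached to the vertices of a finite graph. At a critical point with finite Milnor number $\mu$, these data are universal functions of $\mu$ semiclassical invariants. A degenerate saddle may carry trapped states, which no secular equation detects; for saddles of type $A_n$, this is possible exactly when $n\notin\{1,2,3,5\}$.
\end{abstract}

\section{Introduction}

Throughout, $(M,\omega)$ is a compact connected K\"ahler curve, $L\to M$ is a prequantum bundle, $K\to M$ is an auxiliary Hermitian holomorphic line bundle, and $\Hil_k=H^0(M,L^k\otimes K)$. We study the eigenvalues of a self-adjoint Toeplitz operator on $\Hil_k$ as $k\to+\infty$. Symbols are only assumed to be smooth.

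Near a regular value of the principal symbol, the eigenvalues were described by Charles \cite{Ch2,Ch3}; see \cite{VN} for a recent account, and \cite{DL} for exponentially small remainders in the analytic case. Le Floch treated non-degenerate extrema \cite{LF1} and, following Colin de Verdi\`ere and Parisse \cite{CP}, levels whose critical points are non-degenerate saddles \cite{LF2}. In the latter case, the eigenvalues are the energies at which a linear system on the critical level has a non-trivial solution. This system contains one holonomy for each cycle, and one $2\times2$ matrix, depending on a single invariant, for each saddle. Our purpose is to remove the non-degeneracy hypothesis from this theorem, and to count multiplicities.

The closest work on degenerate levels is that of Colin de Verdi\`ere \cite{CdV}, who introduced versal unfoldings as semiclassical models and studied the cusp in detail. The underlying isochore normal forms are known for all isolated singularities in the holomorphic category \cite{Fr,Ga}. In the smooth category, Martynchuk and V\~u Ng\d{o}c \cite{MV} classified the singularities $A_n$; see also \cite{FK} for the cohomological equation at multiple saddles. Transfer matrices at degenerate crossings of systems are computed in \cite{HLT}, and scattering matrices at higher order saddles appear in the physics literature \cite{ZBAO}. We know of no earlier result covering arbitrary levels, or all smooth singularities of finite multiplicity.

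\subsection{Main result}

Let $A=(A_k)$ be a self-adjoint Toeplitz operator with normalized symbol $a+\hbar a_1+\dots$, and let $\Gamma=a^{-1}(0)$. Choose finitely many disjoint regular arcs of $\Gamma$, the \emph{edges}, and split what remains into finitely many disjoint compact sets, the \emph{vertices}. The Hamiltonian flow orients this graph. Call a sequence of energies \emph{trapped} if it has an $O(k^{-\infty})$ quasimode which is localized at one vertex and vanishes on the edges (definition \ref{dfn:tame}). Such energies are of course eigenvalues modulo $O(k^{-\infty})$.

\begin{thmintro}[theorems \ref{thm:crit}, \ref{thm:trace}, \ref{thm:univ}, \ref{thm:hol} and \ref{thm:An}]
There is an interval $I=[-\delta,\delta]$, independent of $k$, with the following properties. Each vertex $v$ has a scattering matrix $S_v(z)$ and a local trace $\tau_v(z)$, which depend only on the symbol of $A$ near $v$, once normalizations are fixed on the adjacent edges. Let $U(z)$ be the matrix, indexed by the edges, whose blocks are the $S_v(z)$.
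\begin{enumerate}
\item If $E_k\in I$ has no trapped subsequence, then $U(E_k)$ is unitary modulo $O(k^{-\infty})$, and
\[ \dist(E_k,\Sp A_k)=O(k^{-\infty})\iff\det(\Id-U(E_k))=O(k^{-\infty}). \]
\item There is a classical symbol $g$ such that for every $N$, uniformly for $\Re z\in I$ and $k^{-N}\le\Im z\le k^{-1}$,
\[ \Tr(A_k-z)^{-1}=\sum_v\tau_v(z)-\partial_z\log\det(\Id-U(z))+k\,g(z,k^{-1})+O(k^{-\infty}). \]
This determines all the eigenvalues in $I$, trapped or not, with multiplicities and modulo $O(k^{-\infty})$; the term $g$ is not needed for this.
\item Suppose that $v$ is a small neighbourhood in $\Gamma$ of a critical point with finite Milnor number $\mu$. Up to phases on the edges and to a change of $g$, $S_v$ and $\tau_v$ are given by universal functions, attached to a polynomial model of the singularity, of $\mu$ invariants $\lambda_i(z,k^{-1})$. These invariants have asymptotic expansions in powers of $k^{-1}$.

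If all vertices are of this kind, the phases also have such expansions. Along a cycle, their first two terms are the action, and the sum of a regularized subprincipal action and an index.
\item A critical point of type $A_n$ which is not an extremum has no trapped energies if $n\in\{1,2,3,5\}$. For every other $n$, it has some for a suitable $A$.
\end{enumerate}
\end{thmintro}

Parts 1 and 2 allow flat and non-isolated critical points. For non-degenerate saddles ($n=\mu=1$), we recover the theorem of \cite{LF2}, together with multiplicities (corollary \ref{cor:mult}). Part 4 shows that the literal extension of that theorem to degenerate saddles is false, so the trapped energies cannot be left out.

We do not claim closed formulas for the universal functions when $\mu>1$. At a vertex of infinite multiplicity, the data are local, but we do not reduce them to finitely many parameters.

Besides the unfoldings of \cite{CdV}, we borrow the flux of microlocal solutions from Helffer and Sj\"ostrand \cite{HS}. The reduction to a determinant by cutting trajectories and adding an absorbing term is in the spirit of \cite{NSZ}, and the determinant is an analogue of the secular determinant of a quantum graph \cite{KS}.

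\subsection{Structure of the article}

After recalling the calculus in section \ref{sect:prel}, we construct the scattering matrices in section \ref{sect:sol}; no normal form is needed at the vertices. Section \ref{sect:nf} proves a smooth normal form at critical points of finite multiplicity. The Bohr-Sommerfeld conditions are derived in section \ref{sect:BS}, and section \ref{sect:ex} treats the singularities $A_n$.

\section{Preliminaries and notations}\label{sect:prel}

We set $h=1/k$ and omit the index $k$, which may run over any infinite set of integers. In Darboux coordinates $y=(x,\xi)$, we have $\omega=d\xi\wedge dx$ and $\{f,g\}=H_fg=\partial_\xi f\,\partial_xg-\partial_xf\,\partial_\xi g$. We write $\Op$ for the Weyl quantization and $D=-i\partial_x$.

A sequence is \emph{admissible} if its norm is $O(h^{-N})$ for some $N$, and \emph{negligible} if it is $\oh$. An estimate proved for all sequences in a family is uniform on that family, as one sees by choosing the worst sequence. The microsupport is denoted by $\MS$, and microlocal equality by $\equiv$.

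A \emph{classical symbol} is a smooth function $g(E,h)\sim\sum_{l\ge0}h^lg_l(E)$. When $\Im z=O(h)$, we define $g(z,h)$ modulo $\oh$ by Taylor expansion at $\Re z$. The same convention applies to operators whose symbols depend smoothly on $E$.

\subsection{Symbolic calculus}

We use the standard calculus of Toeplitz \cite{BG,Ch1} and pseudodifferential \cite{Zw} operators: products, elliptic parametrices and microlocal partitions of unity. The trace of a Toeplitz operator, or of a compactly microsupported pseudodifferential operator, is $h^{-1}$ times a classical symbol. In particular, $\dim\Hil_k=O(h^{-1})$.

Consider a contractible Darboux chart and a compact subset $C$ of it. Composing the Bargmann transform with a Fourier integral operator \cite{Ch2,LF1,LF2} gives a bounded sequence $J:L^2(\R)\to\Hil_k$, microlocalized in the chart and microlocally unitary near $C$. The maps $T\mapsto J^*TJ$ and $P\mapsto JPJ^*$ exchange Toeplitz and pseudodifferential operators. Near $C$, they preserve principal symbols, and $J$ preserves microsupports.

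We also use propagation of singularities \cite[theorem E.47]{DZ}. Let $P$ have principal symbol $q-iw$, with $q$ real and $w\ge0$, and let $u$ be admissible. If $Pu\equiv0$ near a segment of trajectory of $H_q$, and $u\equiv0$ near its initial point, then $u\equiv0$ near the segment. This is locally uniform with respect to parameters.

Finally, let $P$ be self-adjoint and $Pu\equiv0$ along a regular arc of its characteristic set. Let $Y$ be a cutoff passing from $0$ to $1$ along the arc, in the direction of the flow. The \emph{flux} of $u$ is $\frac ih\langle[P,Y]u,u\rangle$, where only the part of the commutator near the arc is kept. Modulo $\oh$, it does not depend on $Y$, because $\langle[P,Y']u,u\rangle$ is negligible whenever $Pu\equiv0$ near $\MS(Y')$. It is therefore unchanged when $(P,u)$ is replaced by $(B^*PB,B^{-1}u)$ with $B$ elliptic.

\subsection{Lagrangian sections}\label{subsect:lag}

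Write $K=L_1\otimes\Lambda$, where $\Lambda$ is a half-form bundle. Along a regular arc of $\Gamma$, the equation $Au\equiv0$ is solved by a Lagrangian section, associated with a flat section of $L$. Let $\kappa$ be the $1$-form on the arc with $\kappa(H_a)=-a_1$. The principal symbol of $u$ is a section of $L_1\otimes\Lambda$, parallel for the connection $\nabla^{L_1}-i\kappa$ and for the Lie derivative of half-forms along $H_a$ \cite[section 3]{Ch3}.

The operator $J$ exchanges WKB states and Lagrangian sections, with smooth dependence on parameters \cite{Ch2}. With half-forms \cite{Ch3,Ch4}, its action on symbols is as follows. There are frames $t$ of $L$ and $t_1$ of $L_1$ near $C$, with $|t|=1$ and $\nabla t=-i\xi\,dx\otimes t$, such that $J(\alpha e^{i\varphi/h})$ is associated with $e^{i\varphi}t$ and has principal symbol $\alpha\,t_1\otimes\sqrt{dx}$. Here $\sqrt{dx}\in\Lambda$ depends continuously on the point and on the non-vertical tangent line, and its square restricts to $dx$ on this line.

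\section{Microlocal solutions on an arbitrary level}\label{sect:sol}

\subsection{The graph}

An edge $e$ is a compact embedded arc of trajectory of $H_a$ in $\Gamma$, of duration $2\ell_e>0$. We fix finitely many disjoint edges, and a finite partition of the complement in $\Gamma$ of their interiors into compact sets $\Gamma_v$. The edge $e$ goes from a vertex $o(e)$ to a vertex $t(e)$. Outside any open neighbourhood of the critical set, $\Gamma$ is covered by finitely many regular arcs. Hence one can arrange that each $\Gamma_v$ lies in this neighbourhood or is a regular arc.

Near $e$, take $\xi=a$ and the time $x$ as Darboux coordinates, the charts of distinct edges being disjoint. For small $\delta$, the chart contains the rectangle $\Pi_e=[-\ell_e,\ell_e]\times[-2\delta,2\delta]$, and
\[ a^{-1}([-2\delta,2\delta])\setminus\bigcup_e\big(\Pi_e\cap\{|x|<\ell_e\}\big)=\bigsqcup_vC_v, \]
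where the compact sets $C_v$ shrink to $\Gamma_v$ as $\delta\to0$. The regular normal form \cite{Ch2,LF2} provides operators $J_e$ as above with $AJ_e\equiv J_e\,hD$ near $\Pi_e$.

From now on, $I=[-\delta,\delta]$, and $z$ is a sequence with $\dist(\Re z,I)\to0$ and $\Im z=O(h)$. Fix a real $\eta\in C_c^\infty(-2\delta,2\delta)$ equal to $1$ near $I$. The \emph{amplitude} on $e$ of an admissible sequence $u$ is the function
\[ u^e(x)=e^{-izx/h}\big(\eta(hD)J_e^*u\big)(x). \]
It determines $u$ near $\Pi_e\cap\{|\xi|\le\delta\}$, and $A-z$ is elliptic on the rest of $\Pi_e$. Uniformly near $[-\ell_e,\ell_e]$,
\begin{equation}\label{eq:edge} hD\,u^e=\big((A-z)u\big)^e+\oh. \end{equation}
In particular, the amplitude of a microlocal solution is locally constant. We set $c_e^\pm(u)=u^e(\pm\ell_e)$. Thus $c_e^+$ is the amplitude entering $t(e)$, and $c_e^-$ is the amplitude leaving $o(e)$.

\subsection{Absorption and trapped energies}

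Choose $b_e\in C_c^\infty(-\ell_e/4,\ell_e/4)$ with $b_e\ge0$ and $b_e(0)>0$. Set
\[ W=\sum_eJ_eb_eJ_e^*\ge0,\qquad R=(A-z)^{-1},\qquad R_W=(A-iW-z)^{-1}. \]
Suppose that $(A-iW-z)u\equiv0$ near $\Pi_e\cap\{|x|\le\ell_e/4\}$. By ellipticity, $[\eta(hD),b_e]J_e^*u$ is negligible, so $(hD-ib_e)u^e=\oh$ there. Integrating from left to right, we get
\begin{equation}\label{eq:abs} u^e(x)=u^e(-\ell_e/4)\exp\Big(-\frac1h\int_{-\infty}^xb_e\Big)+\oh,\qquad|x|\le\ell_e/4. \end{equation}
In particular, $u^e(\ell_e/4)$ is negligible.

\begin{dfn}\label{dfn:tame}
The sequence $z$ is \emph{tame} if $R_W$ exists for large $k$ and is admissible. A real sequence $E\in I$ is \emph{trapped at $v$} if there are unit vectors $u$ with $(A-E)u=\oh$ and $\MS(u)\subset C_v$.
\end{dfn}

\begin{lm}\label{lm:tame}
If $\Im z\ge h^N$, then $z$ is tame. A real sequence is tame if and only if it has no trapped subsequence.
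\end{lm}
\begin{proof}
The first claim holds because $W\ge0$ gives $\|R_W\|\le1/\Im z$. If $\MS(u)\subset C_v$, then $Wu$ is negligible, so a trapped sequence is not tame.

Conversely, suppose that $E$ is not tame. Along a subsequence, there are unit vectors with $(A-iW-E)u=\oh$. Taking imaginary parts shows that $\langle Wu,u\rangle$ is negligible, hence so are $Wu$ and $(A-E)u$. By \eqref{eq:edge} and \eqref{eq:abs}, all the amplitudes of $u$ are negligible, so $\MS(u)\subset\bigcup C_v$. After a further extraction, one of the $C_v$ carries a fixed part of the norm, and we cut off $u$ near it.
\end{proof}

\subsection{Scattering matrices}

\begin{lm}\label{lm:uniq}
Let $z$ be tame, and let $u$ be admissible with $(A-z)u\equiv0$ near $C_v$. If $c_e^+(u)$ is negligible whenever $t(e)=v$, then $u\equiv0$ near $C_v$.
\end{lm}
\begin{proof}
Define $\tilde u$ to be $u$ near $C_v$, to be
\[ c_e^-(u)\,J_e\exp\Big(\frac{izx}h-\frac1h\int_{-\infty}^xb_e\Big) \]
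near the left half of $\Pi_e$ for each edge with $o(e)=v$, and to be $0$ elsewhere. These definitions agree microlocally on the overlaps. This follows from \eqref{eq:edge} at the ends of the edges, from ellipticity where $|a|>\delta$, and from the fact that the exponential is negligible near $x=0$. A partition of unity thus gives an admissible $\tilde u\in\Hil_k$ with $(A-iW-z)\tilde u=\oh$. Since $z$ is tame, $\tilde u$ is negligible.
\end{proof}

Choose $\varphi_e\in C_c^\infty(\ell_e/3,\ell_e/2)$ with integral $1$, and define
\[ u_e=\frac hiR_WJ_e\big(\varphi_ee^{izx/h}\big),\qquad U_{fe}(z)=(u_e)^f(-\ell_f/3). \]
The matrix $U(z)$ is holomorphic wherever $R_W$ exists. We let $S_v(z)$ be its block $(U_{fe})_{o(f)=t(e)=v}$.

\begin{prop}\label{prop:S}
Let $z$ be tame. The following statements hold modulo $\oh$.
\begin{enumerate}
\item For any admissible incoming amplitudes $(c_e^+)_{t(e)=v}$, the equation $(A-z)u\equiv0$ has a unique solution near $C_v$. It is $\sum c_e^+u_e$, and its outgoing amplitudes are $c^-=S_vc^+$.
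\item The entries of $U$ outside the blocks $S_v$ vanish.
\item If $z$ is real, each $S_v$ is square and unitary.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:edge} and \eqref{eq:abs}, $u_e$ is a solution near every $C_v$, with $c_f^+(u_e)=\delta_{fe}$ and $c_f^-(u_e)=U_{fe}$. Statements 1 and 2 follow from lemma \ref{lm:uniq}.

For real $z$, the flux of a solution on an edge is the squared modulus of its amplitude. If $Y$ is a cutoff equal to $1$ near $C_v$ and supported close to it, the relation $\langle[A,Y]u,u\rangle=\oh$ says that $S_v$ is an isometry. Hence every vertex has at least as many outgoing edges as incoming ones. The two totals over all vertices are equal, so each $S_v$ is square.
\end{proof}

By statement 1, $S_v$ depends only on $A$ and on the $J_e$ near $C_v$.

\section{Microlocal normal form}\label{sect:nf}

In this section, $s\in\Gamma$ is a critical point, taken as the origin of a Darboux chart. Let $\OO=\R[[x,\xi]]$, with maximal ideal $\mm$. We assume that $s$ has \emph{finite multiplicity}, which means that the Milnor number $\mu=\dim\OO/(\partial_xa,\partial_\xi a)$ is finite. Then $|\nabla a(y)|\ge c|y|^N$ near $0$ for some $N$. We shall use three classical results.
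\begin{itemize}
\item A germ of finite multiplicity is a polynomial in suitable smooth coordinates \cite{To}.
\item A smooth function is divisible by a given analytic function if its Taylor series at every point is \cite[chapter VI]{Ma}.
\item If $p$ is a holomorphic germ in two variables with Milnor number $\mu$, then $\C\{x,\xi\}/\{p,\C\{x,\xi\}\}$ is a free $\C\{p\}$-module of rank $\mu$ \cite{Br,Se}.
\end{itemize}
Every formal symplectomorphism is the Taylor series of a smooth one, by Borel's lemma applied to a generating function.

\subsection{Polynomial models}

\begin{lm}\label{lm:formal}
If $f\in\mm^2$ has finite multiplicity, there is an integer $n_0$ such that $\mm^{n+n_0}\subset\{f,\mm^n\}+f\mm^n$ for all $n\ge0$.
\end{lm}
\begin{proof}
We may work over $\C$. The series $f$ has no repeated factor. Hence $\mathcal R=\C[[x,\xi]]/(f)$ has finite codimension in its normalization $\overline{\mathcal R}=\bigoplus_j\C[[t_j]]$, and $\mm^c\overline{\mathcal R}\subset\mathcal R$ for some $c$. The field $H_f$ is tangent to each branch and does not vanish identically on it, so it acts there as $\phi_j(t_j)\,d/dt_j$ with $\phi_j\ne0$.

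Let $c'\ge0$ bound the orders of the $\phi_j$, and let $g\in\mm^{n+c+c'}$. Integrating $g/\phi_j$ on each branch gives $u\in\mm^{n+c}\overline{\mathcal R}\subset\mm^n\mathcal R$ with $H_fu=g$. Lift $u$ to $\mm^n$. Then $g-\{f,u\}$ belongs to $(f)\cap\mm^n=f\mm^{n-\operatorname{ord}f}$ when $n\ge\operatorname{ord}f$. So $n_0=c+c'+\operatorname{ord}f$ works.
\end{proof}

\begin{dfn}
A real polynomial $p$ is a \emph{model} for $a$ at $s$ if, in some Darboux chart, the Taylor series of $a$ is the product of $p$ by a series with positive constant term.
\end{dfn}

\begin{lm}\label{lm:model}
Every Taylor polynomial of $a$ of sufficiently high order, in a Darboux chart, is a model. If $a$ is a quasi-homogeneous polynomial $p$ in some positively oriented coordinates, then $p$ is a model.
\end{lm}
\begin{proof}
Apply lemma \ref{lm:formal} to $a$. Suppose that $\tilde p-a\in\mm^{n+n_0}$ with $n\ge n_0+3$, and write $\tilde p-a=\{a,u\}+aw$ with $u,w\in\mm^n$. Then
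\[ (1-w)\,(\tilde p\circ\exp H_u)-a\in\mm^{2n-2}\subset\mm^{n+n_0+1}. \]
Starting from a Taylor polynomial, this iteration converges in $\OO$, which proves the first claim.

For the second, let $\mathfrak e$ be the Euler field, so that $\mathfrak ep=p$, and write $\omega=g\,d\xi\wedge dx$. The weights are positive, so $(\mathfrak e+\operatorname{div}\mathfrak e)f=1-g$ has a formal solution. Set $g_t=1+t(g-1)$. The flow of $(f/g_t)\,\mathfrak e$ pulls $g_t\,d\xi\wedge dx$ back to $d\xi\wedge dx$, and it multiplies $p$ by a positive unit.
\end{proof}

Fix a model $p$; its Milnor number is also $\mu$. By lemma \ref{lm:formal}, polynomials span $\OO/(p\OO+\{p,\OO\})$, and by \cite{Br,Se} this space has dimension at most $\mu$. So there are distinct monomials $m_1=1,m_2,\dots,m_\mu$ such that
\begin{equation}\label{eq:span} \OO=\{p,\OO\}+p\OO+\sum_i\R m_i. \end{equation}
For $\lambda\in\C^\mu$, we set $q_\lambda=p+\sum_i\lambda_im_i$ and $Q(\lambda)=\Op(q_\lambda)$.

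\subsection{The cohomological equation}

The next lemma is what allows us to pass from formal to smooth statements.

\begin{lm}\label{lm:flat}
The point $0$ has arbitrarily small compact neighbourhoods $\Omega$ with the following property. If $\nu>0$ and $g$ are smooth on $\Omega$, and $g$ is flat at $0$, then there are $u\in C^\infty(\Omega)$ and $c\in C^\infty(\R)$, both flat at $0$, such that
\[ g=\nu\{a,u\}+c(a)\quad\text{on }\Omega. \]
If $\nu$ and $g$ depend smoothly on $t\in[0,1]$, so do $u$ and $c$.
\end{lm}
\begin{proof}
We may assume that $a$ is a polynomial, since the Jacobian of a change of coordinates can be absorbed in $\nu$. Let $Z=a^{-1}(0)$. Take a small closed disc $\Delta$ such that, in $2\Delta$, the origin is the only critical point and $Z\setminus\{0\}$ consists of finitely many half-branches, transverse to the circles centred at $0$. Let $\Omega=\Delta\cap\{|a|\le\delta_0\}$, with $\delta_0$ so small that $H_a$ is transverse to $\partial\Delta$ on $\Omega$. If there is no half-branch, we require that $\Omega\cap\partial\Delta=\emptyset$. Extend $f=g/\nu$ smoothly to $2\Delta$.

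Call a function on the punctured disc \emph{tempered} if each of its derivatives is $O(|y|^{-N})$ for some $N$. The product of a flat function and a tempered one is smooth and flat.

\emph{Step 1: solution to infinite order along $Z$.} Parametrize a half-branch by $\varrho=|y|$. The parametrization $\gamma(\varrho)$ and the non-zero function $(H_a\varrho)(\gamma(\varrho))$ are semi-algebraic, hence given by convergent Puiseux series. So
\[ u_\gamma(\varrho)=\int_0^\varrho\frac f{H_a\varrho}(\gamma(\sigma))\,d\sigma \]
is flat at $0$. At radius $\varrho$, distinct half-branches are at distance at least $c\varrho^N$. Let $\zeta$ be a cutoff equal to $1$ near $0$, with small support. Then $\zeta(|y|^{-2N}|y-\gamma(|y|)|^2)$ is tempered, equals $1$ on $\gamma$, and vanishes on the other half-branches. Multiplying it by $u_\gamma(|y|)$ and summing over $\gamma$, we get a flat function $u_0$ with $H_au_0=f$ on $Z$.

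The function $f-H_au_0$ is flat at $0$ and vanishes on $Z$, which is regular elsewhere. Hence it equals $af_1$ with $f_1$ smooth, and $f_1$ is again flat. Iterating, we obtain $f=H_a(\sum_{l<n}a^lu_l)+a^nf_n$ for all $n$. Subtract from $f$ the image under $H_a$ of a Borel sum $\sum_l\zeta(a/\epsilon_l)a^lu_l$. We are reduced to the case where all derivatives of $f$ are $O(|a|^\infty)$ on $\Omega$.

\emph{Step 2: integration outside $Z$.} Let $Y$ be a vector field on $\Omega\setminus\{0\}$ with $Ya=1$, tangent to $\partial\Delta$ and equal to $\nabla a/|\nabla a|^2$ near $0$. It is tempered, and $[Y,H_a]=-(\operatorname{div}Y)H_a$. Thus, with $\mathcal D=Y+\operatorname{div}Y$,
\begin{equation}\label{eq:comm} H_aY=\mathcal DH_a. \end{equation}
The level curves are algebraic of bounded degree, so their lengths in $\Delta$ are bounded. Since $|H_a|\ge c|y|^N\ge c'|a|^N$, the time needed to run through a component of $\{a=E\}\cap\Omega$ is $O(|E|^{-N})$.

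Suppose that there is a half-branch. A closed orbit in $\Omega\setminus Z$ would enclose a critical point, hence the origin, and would cross $Z$. So every orbit in $\Omega\setminus Z$ meets exactly once the part $\Sigma$ of $\partial\Delta$ where $H_a$ points inwards. In this case we take $c=0$.

Suppose that there is no half-branch. Then $0$ is a strict extremum and each non-zero level in $\Omega$ is a single closed orbit. It meets a fixed trajectory $\Sigma$ of $Y$ exactly once. Set $c(E)=\oint f\,dt\big/\oint\nu^{-1}dt$ on these levels, and $c=0$ on the other side of $0$. The denominator is bounded below because $H_a$ is Lipschitz, and $\frac d{dE}\oint\phi\,dt=\oint\mathcal D\phi\,dt$ for any $\phi$. So $c$ is flat at $0$. We replace $f$ by $f-c(a)/\nu$, which has zero periods.

In both cases, $H_au=f$ has a unique solution on $\Omega\setminus Z$ vanishing on $\Sigma$. Since $Y$ is tangent to $\Sigma$, $Y^nu$ also vanishes there, and $H_aY^nu=\mathcal D^nf$ by \eqref{eq:comm}. The bound on the time gives $H_a^lY^nu=O(|a|^\infty)$ for all $l,n\ge0$. Now $\partial_x$ and $\partial_\xi$ are combinations of $H_a$ and $Y$ with tempered coefficients. So all derivatives of $u$ are $O(|a|^\infty)$, and $u$ extends smoothly by zero on $Z$. Both steps apply unchanged with the parameter $t$.
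\end{proof}

\subsection{Symplectic normal form}

\begin{prop}\label{prop:classical}
There are a Darboux chart at $s$, a smooth function $\nu(y,E)>0$, and a smooth map $\lambda^0:\R\to\R^\mu$ with $\lambda^0(0)=0$ and $(\lambda_1^0)'(0)<0$, such that near $(0,0)$
\[ q_{\lambda^0(E)}(y)=\nu(y,E)\,(a(y)-E). \]
\end{prop}
\begin{proof}
The first two steps take place in $\OO$.

\emph{Step 1: first order in $E$.} We have $a=p/w$ with $w(0)>0$. By \eqref{eq:span}, $w=\sum c_im_i+\{p,u\}$ modulo $p$, and $c_1=w(0)$. Set
\[ w_t=\sum c_im_i+t\{p,u\},\qquad f_t=p/w_t. \]
Modulo $p^2$, we have $f_1=a$ and $\{-uf_t,f_t\}=p\{p,u\}/w_t^2=-\partial_tf_t$. The flow $\chi_t$ of the Hamiltonian $-uf_t\in\mm^2$ preserves the ideal $(p)$. Hence $a\circ\chi_1=f_0$ modulo $p^2$. In the new chart, $p-a\sum c_im_i\in(a^2)$.

\emph{Step 2: higher orders.} Put $F(y,E)=q_{\lambda(E)}(y)$, starting with $\lambda_i(E)=-c_iE$. Suppose that $F(y,a(y))=a^nr$ with $n\ge2$. Then
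\[ F(y,E)=a^nr+\nu(y,E)(a-E) \]
for a unit $\nu$. Taking $E=0$ shows that $\{p,u\}=\nu(y,a)\{a,u\}$ modulo $a$, for every $u$.

Write $r=\{p,u\}+\sum c_i'm_i$ modulo $a$, and let $\chi=\exp H_{a^nu}$. The field $H_{a^nu}$ maps $(a^l)$ into $(a^{l+n-1})$, and $2n-1\ge n+1$. So, modulo $a^{n+1}$, we have $a\circ\chi-a=-a^n\{a,u\}$ and
\[ F(\chi(y),a(y))=a^n\big(r-\{p,u\}\big)=a^n\sum c_i'\,m_i\circ\chi. \]
Replacing $a$ by $a\circ\chi^{-1}$ and $\lambda_i$ by $\lambda_i-c_i'E^n$ therefore increases $n$ by one. The iteration converges formally.

By Borel's lemma, we get a smooth chart and a smooth $\lambda$ for which $F(y,a(y))$ is flat. Since $\partial_EF(0,0)=-c_1<0$, we can write $F=\nu\cdot(\tilde a(y)-E)$ with $\nu>0$ smooth and $\tilde a-a$ flat.

\emph{Step 3: the flat remainder.} Now let $f_t=a+t(\tilde a-a)$. The vector field $-(\tilde a-a)\nabla f_t/|\nabla f_t|^2$ is smooth and flat. Its flow $\phi_t$ satisfies $f_t\circ\phi_t=a$, and it transforms the Poisson bracket into a positive multiple of itself. Lemma \ref{lm:flat}, transported by $\phi_t$, gives flat functions $u_t$ and $c_t$ with
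\[ \tilde a-a=\{f_t,u_t\}+c_t(f_t). \]
If $\chi_t$ is the Hamiltonian flow of $u_t$, then $\partial_t(f_t\circ\chi_t)=c_t(f_t\circ\chi_t)$. Hence $\tilde a\circ\chi_1=\psi(a)$, where $\psi$ is the time one map of the vector field $c_t$ on $\R$. Since $\psi-\mathrm{id}$ is flat, $\psi(a)-\psi(E)$ is a positive multiple of $a-E$. We change the chart by $\chi_1$ and take $\lambda^0=\lambda\circ\psi$.
\end{proof}

\subsection{Semiclassical normal form}

Let $J$ quantize the chart of proposition \ref{prop:classical}.

\begin{thm}\label{thm:nf}
There are an elliptic pseudodifferential operator $B(E)$, depending smoothly on $E$, and an $\R^\mu$-valued classical symbol $\lambda(E,h)\sim\sum_lh^l\lambda^l(E)$ such that
\begin{equation}\label{eq:nf} B(E)^*J^*(A-E)JB(E)\equiv Q(\lambda(E,h)) \end{equation}
on a fixed neighbourhood of $0$, for all $E$ in a fixed neighbourhood of $0$.
\end{thm}
\begin{proof}
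Fix a small $\Omega$ as in lemma \ref{lm:flat}, and set $\nu_0(y)=\nu(y,a(y))$. We claim that every $r_0\in C^\infty(\Omega)$ can be written
\begin{equation}\label{eq:homol} r_0=-\nu_0\{a,u\}+\sum_ic_i(a)m_i \end{equation}
with $u$ and the $c_i$ smooth. Indeed, $\{p,u\}=\nu_0\{a,u\}$ modulo $a$, so \eqref{eq:span} solves the equation in $\OO$ modulo $a$. Since $a\{a,u\}=\{a,au\}$, iteration solves it in $\OO$. Borel's lemma and lemma \ref{lm:flat} then prove the claim, because $m_1=1$.

Start with $B=\Op(\sqrt\nu)$, and write $q=q_{\lambda^0(E)}$. Suppose that the symbols of the two sides of \eqref{eq:nf} differ on $\Omega$ by $h^nr(y,E)+O(h^{n+1})$, with $n\ge1$. Both sides are self-adjoint, so $r$ is real. For real $u(y)$ and $w(y,E)$, multiplying $B$ on the right by $\Op(e^{ih^{n-1}u})\Op(1+h^nw/2)$ changes $r$ into $r+\{q,u\}+wq$.

Take $u$ and $c_i$ from \eqref{eq:homol} with $r_0(y)=r(y,a(y))$. Then $r+\{q,u\}-\sum c_i(E)m_i$ vanishes on $\{E=a(y)\}$, so it equals $-wq$ for a smooth $w$. With $\lambda^n=(c_i)$, the error becomes $O(h^{n+1})$ on the same set. Asymptotic summation completes the proof.
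\end{proof}

\section{Bohr-Sommerfeld conditions}\label{sect:BS}

In the first two subsections, $\Gamma$ is again arbitrary.

\subsection{The secular equation}

\begin{thm}\label{thm:crit}
Let $E\in I$ be a sequence with no trapped subsequence. The following are equivalent:
\begin{enumerate}
\item $\dist(E,\Sp A)=\oh$;
\item there are unit vectors $c=(c_e)$ with $c=U(E)c+\oh$;
\item $\det(\Id-U(E))=\oh$.
\end{enumerate}
An arbitrary sequence in $I$ satisfies 1 if and only if 3 holds along each of its tame subsequences.
\end{thm}
\begin{proof}
We prove the equivalence of 1 and 2 for any tame $z$, real or not. Given $c$ as in 2, glue the solution $\sum c_eu_e$ near the $C_v$ to the solutions $c_eJ_e(e^{izx/h})$ on the edges. The result satisfies $(A-z)u=\oh$, and its norm is bounded below. As $A$ is self-adjoint, 1 follows.

Conversely, let $u$ be a unit vector with $(A-z)u=\oh$. Its amplitudes are constants $c_e$, and $c=Uc+\oh$ by proposition \ref{prop:S}. By lemma \ref{lm:uniq}, $c$ is not negligible along any subsequence. So $|c|\ge h^N$ for some $N$ and large $k$, and we may normalize it.

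Conditions 2 and 3 are equivalent because $U(E)$ is bounded and of fixed size. Finally, a sequence violating 1 has a subsequence with $\dist(E,\Sp A)\ge h^N$. This subsequence is tame by lemma \ref{lm:tame}, and it violates 3.
\end{proof}

\subsection{Multiplicities}

Let $\chi_e\in C_c^\infty(-\ell_e,\ell_e)$ be equal to $1$ except close to $\pm\ell_e$. Let $Y_v$ be Toeplitz cutoffs with disjoint microsupports, which avoid the sets $\Pi_e\cap\{|x|\le\ell_e/2\}$. We require that $Y_v\equiv\Id$ near $C_v$ and near the adjacent parts of the $\Pi_e$ where $\chi_e\ne1$. Set
\[ X_e=J_e\,\eta(hD)\chi_e\eta(hD)J_e^*,\qquad X_v=Y_v\Big(\Id-\sum_eX_e\Big),\qquad\tau_v(z)=\Tr(R_WX_v). \]
Then $\sum X_e+\sum X_v\equiv\Id$ near $a^{-1}(I)$.

For tame $z$, the trace $\tau_v$ is local. Indeed, it only involves the sequences $R_WX_vf$ near $\MS(X_v)$. By \eqref{eq:edge}, \eqref{eq:abs} and lemma \ref{lm:uniq}, $R_WX_vf$ is there the unique solution of $(A-z)u\equiv X_vf$ which vanishes on the incoming edges upstream of $\MS(X_v)$.

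\begin{thm}\label{thm:trace}
There is a classical symbol $g$ with the following property. If $z$ is tame and $\dist(z,\Sp A)\ge h^N$ for some $N$, then $(\Id-U(z))^{-1}$ is admissible, and
\begin{equation}\label{eq:trace} \Tr(A-z)^{-1}=\sum_v\tau_v(z)-\partial_z\log\det(\Id-U(z))+h^{-1}g(z,h)+\oh. \end{equation}
In particular, this holds whenever $h^N\le\Im z\le h$.
\end{thm}
\begin{proof}
The bound on $(\Id-U)^{-1}$ follows from the proof of theorem \ref{thm:crit}. Below, all equalities hold modulo $\oh$. Set $X=\sum_vX_v$, and let $T^+$ and $T^-$ be the diagonal matrices with entries $\int_{x>0}\chi_e$ and $\int_{x<0}\chi_e$.

\emph{Step 1: the vertices.} For admissible $\phi$, put $\sigma_e(\phi)=(R_WX\phi)^e(-\ell_e/3)$. On $|x|\le\ell_e/2$, the amplitude of $RX\phi$ is a constant $c_e$. That of $R_WX\phi$ is $\sigma_e(\phi)$ to the left of the support of $b_e$, and $0$ to its right. The difference $(R-R_W)X\phi$ solves the homogeneous equation away from $\MS(W)$, with $c^+=c$ and $c^-=c-\sigma(\phi)$. By proposition \ref{prop:S},
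\[ c=(\Id-U)^{-1}\sigma(\phi),\qquad(R-R_W)X\phi\equiv\sum_ec_eu_e\quad\text{near }\MS(X). \]
In the trace, we may insert on the left a cutoff equal to $1$ near $\MS(X)$. Hence
\begin{equation}\label{eq:t1} \Tr(RX)=\sum_v\tau_v+\Tr\big((\Id-U)^{-1}\Xi\big),\qquad\Xi_{fe}=\sigma_f(u_e). \end{equation}

\emph{Step 2: the matrix $\Xi$.} The resolvent $R_W$ stays admissible on a disc of radius $h^{N'}$ around $z$. By Cauchy's estimates, we may differentiate in $z$ the relations satisfied by $u_e$. Thus $(A-z)\partial_zu_e\equiv u_e$ near the $C_v$, and
\[ c_f^+(\partial_zu_e)=\frac{i\ell_f}h\delta_{fe},\qquad c_f^-(\partial_zu_e)=U_{fe}'-\frac{i\ell_f}hU_{fe}. \]
The sequence $w=R_WXu_e$ solves the same equation near the $C_v$. Since $(Xu_e)^f=(1-\chi_f)(u_e)^f$, equation \eqref{eq:edge} gives
\[ c_f^+(w)=\frac ih(\ell_f-T_f^+)\delta_{fe},\qquad c_f^-(w)=\Xi_{fe}-\frac ih(\ell_f-T_f^-)U_{fe}. \]
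The difference $\partial_zu_e-w$ is a homogeneous solution, so it satisfies $c^-=Uc^+$. This reads
\begin{equation}\label{eq:t2} U'=\Xi+\frac ih\big(T^-U+UT^+\big). \end{equation}

\emph{Step 3: the edges.} For $x_0$ in the support of $\chi_e$, let $w_{x_0}=RJ_e\eta(hD)\delta_{x_0}$, where $\delta_{x_0}$ is the Dirac mass. Then
\[ \Tr(RX_e)=\int\chi_e(x_0)\,e^{izx_0/h}\,(w_{x_0})^e(x_0)\,dx_0. \]
Let $\beta(t)=\frac1{2\pi}\int e^{it\xi}\eta(\xi)^2d\xi$. By \eqref{eq:edge}, the derivative of $(w_{x_0})^e$ is $ih^{-2}e^{-izx/h}\beta((x-x_0)/h)$, and the amplitudes on the other edges are constant. Since $\eta=1$ near $I$, we get $c^+=c^-+\frac ihe^{-izx_0/h}\mathbf 1_e$, where $\mathbf 1_e$ is the basis vector. Together with $c^-=Uc^+$, this gives
\[ e^{izx_0/h}(w_{x_0})^e(x_0)=\frac ih\Big(\big((\Id-U)^{-1}U\big)_{ee}+\beta_-(z)\Big), \]
where $\beta_-(E)=\int_{-\infty}^0e^{-iEt}\beta(t)\,dt$ is smooth. Therefore
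\begin{equation}\label{eq:t3} \sum_e\Tr(RX_e)=\frac ih\Tr\big((\Id-U)^{-1}U(T^++T^-)\big)+\frac ih\beta_-(z)\Tr(T^++T^-). \end{equation}

Finally, $R(\Id-X-\sum X_e)$ is a Toeplitz operator by ellipticity, so its trace is $h^{-1}$ times a classical symbol. We add it to \eqref{eq:t1} and \eqref{eq:t3}. By \eqref{eq:t2}, the terms containing $U$ sum to $\Tr((\Id-U)^{-1}U')=-\partial_z\log\det(\Id-U)$.
\end{proof}

\begin{cor}\label{cor:mult}
Let $\mathcal N[E_1,E_2]$ be the number of eigenvalues in $[E_1,E_2]$, with multiplicities.
\begin{enumerate}
\item Let $N\ge1$ and $E_1<E_2$ in $I$. Let $\pi n$ be the imaginary part of the integral of the right-hand side of \eqref{eq:trace} from $E_1+ih^{N+2}$ to $E_2+ih^{N+2}$. Then
\[ \mathcal N[E_1+h^N,E_2-h^N]-O(h)\le n\le\mathcal N[E_1-h^N,E_2+h^N]+O(h). \]
If $E_2-E_1\le h^2$, the term $g$ may be omitted.
\item Suppose that no sequence in $I$ is trapped. Then, for some $N_0$, $U$ is holomorphic in the strip $\Re z\in I$, $|\Im z|\le h^{N_0}$. Away from the ends of $I$, the zeros of $\det(\Id-U)$ in this strip and the eigenvalues of $A$ coincide modulo $\oh$, with multiplicities.
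\end{enumerate}
\end{cor}
\begin{proof}
Each eigenvalue contributes to $n$ the mass given to $[E_1,E_2]$ by a Poisson kernel of width $h^{N+2}$. This mass lies in $[0,1]$. If the eigenvalue is at distance at least $h^N$ from both endpoints, the mass is $1+O(h^2)$ or $O(h^2)$, according to whether the eigenvalue is inside the interval or not. There are $O(h^{-1})$ eigenvalues, and $g$ contributes $O((E_2-E_1)/h)$. This proves 1.

In case 2, lemma \ref{lm:tame} gives $\|R_W\|\le h^{1-N_0}$ on $I$ for some $N_0\ge2$. So all points of the strip are tame, and $U$ and the $\tau_v$ are holomorphic there. For large $N$, consider the union of the discs of radius $h^N$ centred at the eigenvalues. Outside it, $\Id-U$ is invertible. Each of its components has diameter and boundary length $O(h^{N-1})$. Integrating \eqref{eq:trace} along the boundary shows that the component contains as many zeros as eigenvalues.
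\end{proof}

\subsection{The universal functions}

We now attach functions of $(\lambda,h)$ to the polynomial $p$. The choices below are made once and for all, independently of $A$.

After a rotation, no half-branch of $\{p=0\}$ has a vertical tangent at $0$. Fix $r>0$ such that, for $|y|\le2r$, the origin is the only critical point of $p$, and the half-branches are graphs $\xi=\xi_j(x)$ transverse to the circles centred at $0$. They are alternately incoming and outgoing for $H_p$; there are none if $0$ is an extremum. Let $y_j=(x_j,\xi_j(x_j))$ be the point of the $j$-th half-branch with $|y_j|=r/2$, and let $\Delta_r=\{|y|<r\}$.

Along any compact part of a half-branch, and for small real $\lambda$, division of symbols gives
\[ Q(\lambda)\equiv F_j\,\big(hD-f_j(x,\lambda,h)\big), \]
with $F_j$ elliptic and $f_j$ a classical symbol with real principal part. The \emph{standard solutions} are
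\[ \psi_j=n_j(\lambda,h)\exp\frac ih\Big(\int_0^{x_j}\xi_j+\int_{x_j}^xf_j\Big), \]
where the classical symbol $n_j>0$ is chosen so that the flux is $1$. These definitions extend to $\Im\lambda=O(h)$ by Taylor expansion of the symbols.

Choose real cutoffs $\rho\in C_c^\infty(\R^2)$ equal to $1$ near $\overline{\Delta_r}$, and $\rho_0\in C_c^\infty(\Delta_r)$ equal to $1$ near $0$. Choose a smooth function $w$ which vanishes on $\overline{\Delta_r}$, is positive elsewhere, and equals $1$ near infinity. Let $Z_j$ be a cutoff near $y_j$. Let $\phi_j(x)$ pass from $0$ to $1$ in the direction of the flow, within the part of the branch where $Z_j\equiv\Id$. Set $P(\lambda)=\Op(\rho q_\lambda-iw)$ and, when it exists, $G(\lambda)=P(\lambda)^{-1}$. For $j$ outgoing and $l$ incoming, define
\[ \mathcal S_{jl}(\lambda,h)=\frac{\big(Z_jG(\lambda)Z_l[Q(\lambda),\phi_l]\psi_l\big)(x_j)}{\psi_j(x_j)},\qquad\mathcal T_i(\lambda,h)=\Tr\big(\Op(\rho_0m_i)G(\lambda)\big). \]

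Now let $s\in\Gamma$ have model $p$. We take as vertex $\Gamma_v$ the intersection of $\Gamma$ with a small disc in the chart of theorem \ref{thm:nf}. The ends of edges at $v$ then correspond to the half-branches. We take $\delta$ small, and $\MS(X_v)$ inside $\Delta_r$ and inside the set where \eqref{eq:nf} holds. For $E\in I$, the zero set of $q_{\lambda^0(E)}$ in $\overline{\Delta_r}\setminus C_v$ consists of regular \emph{arcs}, close to the half-branches, which join $C_v$ to $\partial\Delta_r$.

\begin{thm}\label{thm:univ}
There are real classical symbols $\vartheta_j$ and a classical symbol $g_v$ with the following property. If $z$ is tame and $\lambda=\lambda(z,h)$, then $G(\lambda)$ is admissible and, modulo $\oh$,
\[ S_v(z)_{jl}=e^{i(\vartheta_j-\vartheta_l)(z,h)/h}\,\mathcal S_{jl}(\lambda,h),\qquad\tau_v(z)=-\sum_i\partial_z\lambda_i\;\mathcal T_i(\lambda,h)+h^{-1}g_v(z,h). \]
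A sequence $E\in I$ is trapped at $v$ if and only if $Q(\lambda(E,h))$ has a normalized $\oh$ quasimode microlocalized in a compact subset of $\Delta_r$.
\end{thm}
\begin{proof}
Let $B$ and $B^\sharp$ be the extensions to $z$ of $B(E)$ and $B(E)^*$, so that $B^\sharp J^*(A-z)JB\equiv Q$.

\emph{Step 1: the resolvent.} Let $u$ be admissible, with $Pu\equiv0$ near $C_v$ and near the incoming arcs. Just before these arcs enter $\overline{\Delta_r}$, $P$ is elliptic. By propagation, $u\equiv0$ on them. Lemma \ref{lm:uniq}, applied to $JBu$, then gives $u\equiv0$ near $C_v$.

If $Pu$ is negligible, propagation along the outgoing arcs and ellipticity elsewhere show that $u$ is negligible. This holds along every subsequence, so $\|Pu\|\ge h^N\|u\|$ for some $N$ and large $k$. Since $P+i$ is compact, $P$ is invertible and $G$ is admissible.

\emph{Step 2: the scattering matrix.} Let $u=GZ_l[Q,\phi_l]\psi_l$. By propagation, $u\equiv\phi_l\psi_l$ on the $l$-th arc, and $u\equiv0$ on the other incoming arcs. On an outgoing arc, $u$ is a multiple of $\psi_j$, and the factor is $\mathcal S_{jl}$ by definition. Let $\alpha_j$ be the constant amplitude of the solution $JB\psi_j$ at the corresponding end of edge. Proposition \ref{prop:S}, applied to $JBu$, gives $\alpha_j\mathcal S_{jl}=(S_v)_{jl}\alpha_l$.

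For real $E$, the calculus of section \ref{subsect:lag} shows that $\alpha_j$ is a classical symbol times $e^{i\varphi(E)/h}$, with $\varphi$ real. By invariance of the flux, $|\alpha_j|=1+\oh$. So $\alpha_j=e^{i\vartheta_j/h}$ with $\vartheta_j$ real and classical. For $z=E+h\zeta$ with $\zeta$ bounded, both sides of this identity are $e^{i\varphi(E)/h}$ times an expansion in $h$ whose coefficients are entire in $\zeta$. They agree for real $\zeta$, hence for all $\zeta$.

\emph{Step 3: the trace.} Consider pseudodifferential operators $T$, depending smoothly on the energy and compactly microsupported in $\Delta_r$. Call $T$ \emph{elementary} if $h\Tr(TG)$ is a classical symbol. Operators of the form $T_1Q$ or $QT_1$ are elementary, since the trace is then $\Tr T_1$.

We claim that $T$ is also elementary if $\MS(T)\cap C_v=\emptyset$. By ellipticity and a partition of unity, we may assume that $\MS(T)$ is close to a point of the $j$-th arc. By the argument of step 1, $GTf$ vanishes upstream of $\MS(T)$ for every admissible $f$. So, near $\MS(T)$, it is obtained by integrating $(hD-f_j)u\equiv F_j^{-1}Tf$ in the direction of the flow. Conjugation by $\exp(\frac ih\int f_j)$ turns $hD-f_j$ into $hD$, and $F_j^{-1}T$ into $\Op(\sigma)$ with $\sigma$ classical and compactly supported. Hence
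\[ \Tr(TG)=\frac1{2\pi h}\iint\frac{\sigma(x,\xi,z,h)}{\xi\mp i0}\,dx\,d\xi+\oh, \]
with the sign given by the direction of the flow. This proves the claim.

Near $\MS(X_v)$, the sequence $JBGB^\sharp J^*X_vf$ solves $(A-z)u\equiv X_vf$, and it vanishes upstream on the incoming edges. So it coincides there with $R_WX_vf$, and
\[ \tau_v=\Tr\big(B^\sharp J^*X_vJB\,G\big)+\oh. \]
Differentiating the normal form in $z$, we find that near $C_v$
\[ B^\sharp J^*X_vJB\equiv B^\sharp B\equiv-\sum_i\partial_z\lambda_i\Op(\rho_0m_i)+(\partial_zB^\sharp)(B^\sharp)^{-1}Q+QB^{-1}\partial_zB. \]
Thus $B^\sharp J^*X_vJB+\sum\partial_z\lambda_i\Op(\rho_0m_i)$ is elementary, which is the formula for $\tau_v$.

Finally, a quasimode of $Q(\lambda(E,h))$ which vanishes near $\partial\Delta_r$ vanishes on all the arcs, so its microsupport lies in $C_v$. The last statement therefore follows from \eqref{eq:nf}.
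\end{proof}

\subsection{The singular holonomy}

Assume now that all critical points in $\Gamma$ have finite multiplicity, and that every component of $\Gamma$ contains one. (A regular component only adds a separate block to $U$.) Take one vertex for each critical point, as above. Suppose that the edge $e$ leaves $o(e)$ along the half-branch $j$ and enters $t(e)$ along the half-branch $l$, and set $\theta_e=\vartheta_j-\vartheta_l$.

By theorem \ref{thm:univ}, $U$ is conjugate by a diagonal matrix to $\operatorname{diag}(e^{i\theta_e/h})\bigoplus_v\mathcal S_v(\lambda_v,h)$, modulo $\oh$. The linear system of theorem \ref{thm:crit} thus takes the form it has in \cite{LF2}:
\begin{equation}\label{eq:system} x^{\mathrm{out}}=\mathcal S_v(\lambda_v(E,h),h)\,x^{\mathrm{in}}\ \text{ at each vertex},\qquad x_e^{\mathrm{in}}=e^{i\theta_e(E,h)/h}\,x_e^{\mathrm{out}}\ \text{ on each edge}. \end{equation}
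The unknowns at one vertex can all be multiplied by the same phase. So only the sums $\theta(\gamma,E,h)=\sum\gamma_e\theta_e$ along the cycles $\gamma=\sum\gamma_ee$ matter.

At a vertex $v$, let $\kappa_v$ be the $1$-form on the half-branches of $p$ such that $\kappa_v(H_p)=-\sum_i\lambda_i^1(0)m_i$. Let $y$ and $y'$ tend to the two critical points at the ends of the trajectory containing $e$, and set
\[ \tilde\kappa_e=\lim\Big(\int_{y_j}^y\kappa_{o(e)}+\int_y^{y'}\kappa+\int_{y'}^{y_l}\kappa_{t(e)}\Big). \]
The transport of half-forms along $e$ preserves those whose square is real on $\Gamma$. It therefore sends the half-form $\sqrt{dx}$ of the chart at $o(e)$ to a positive multiple of $i^{\epsilon_e}\sqrt{dx}$ in the chart at $t(e)$, for some $\epsilon_e\in\Z/4\Z$.

\begin{thm}\label{thm:hol}
The limits $\tilde\kappa_e$ exist, and $\theta(\gamma,E,h)\sim\sum_lh^l\theta_l(\gamma,E)$ is a real classical symbol. Let $e^{ic_0(\gamma)}$ and $e^{ic_{L_1}(\gamma)}$ be the holonomies of $\gamma\subset\Gamma$ in $L$ and in $L_1$. Then, modulo $2\pi$,
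\[ \theta_0(\gamma,0)=c_0(\gamma),\qquad\theta_1(\gamma,0)=c_{L_1}(\gamma)+\sum_e\gamma_e\Big(\tilde\kappa_e+\frac\pi2\epsilon_e\Big). \]
\end{thm}
\begin{proof}
The expansion comes from theorem \ref{thm:univ}. By definition, the continuation along $e$ of the solution $JB\psi_j$ at $o(e)$ is $e^{i\theta_e/h}$ times the solution $JB\psi_l$ at $t(e)$. At $E=0$, the transport equation gives
\[ \psi_j=|\partial_\xi p|^{-1/2}\exp\Big(\frac ih\int_0^x\xi_j+i\int_{y_j}^y\kappa_v\Big)(1+O(h)). \]
By section \ref{subsect:lag}, $JB\psi_j$ is associated with the flat section of $L$ which tends to $t(s)$ at the critical point $s$. This limit does not depend on $j$, so summing along $\gamma$ gives $\theta_0$.

The principal symbol of $JB\psi_j$ is a positive multiple of $\exp(i\int_{y_j}^y\kappa_v)\,\tilde t_1\otimes\sqrt{dx}$. Here $\tilde t_1$, the product of $t_1$ by the principal symbol of $B$, is a smooth frame of $L_1$ near $s$ which does not depend on $j$. Transport this symbol from $y$ to $y'$ and compare it with that of $JB\psi_l$. The coefficient of $h$ in $\theta_e$ appears as the sum of three terms:
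\begin{itemize}
\item the expression whose limit defines $\tilde\kappa_e$;
\item $\pi\epsilon_e/2$;
\item the argument of the parallel transport of $\tilde t_1(y)$ in $L_1$, relative to $\tilde t_1(y')$.
\end{itemize}
The sum does not depend on $y$ and $y'$. The last term converges, since the half-branches have finite length, so the first converges too. Along $\gamma$, the limits of the last terms add up to $c_{L_1}(\gamma)$.
\end{proof}

\section{Examples}\label{sect:ex}

Let $s$ be of type $A_n$, and not an extremum. Replacing $A$ by $-A$ if necessary, lemma \ref{lm:model} shows that $p=\xi^2+(-1)^nx^{n+1}$ is a model. We have $\{p,u(x)\}=2\xi u'$, and $\{p,\xi x^l\}$ is a non-zero multiple of $x^{n+l}$ modulo $p$. So we may take $m_i=x^{i-1}$, and the model is a Schr\"odinger operator:
\[ Q(\lambda)=(hD)^2+V(x),\qquad V=(-1)^nx^{n+1}+\lambda_nx^{n-1}+\dots+\lambda_2x+\lambda_1. \]
For $n=1$, it is metaplectically equivalent to $\Op(2x\xi)+\lambda_1$. Up to the normalization of the standard solutions, $\mathcal S$ is then the matrix of \cite{CP,LF2}, expressed with the Gamma function.

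\begin{thm}\label{thm:An}
If $n\in\{1,2,3,5\}$ and $\delta$ is small, then no sequence is trapped at $s$, whatever the lower order symbols of $A$. For every other $n$, there is an operator with a critical point of this type and a sequence of energies trapped at it.
\end{thm}
\begin{proof}
Suppose that $E$ is trapped. By theorem \ref{thm:univ}, and after applying a cutoff, there are compactly microlocalized unit vectors $u$ such that $Qu$ is negligible in the Schwartz space. Write $\langle f\rangle=\int f|u|^2$. Integration by parts gives, modulo $\oh$,
\begin{equation}\label{eq:virial} \|hDu\|^2=-\langle V\rangle,\qquad\langle2f'V+fV'\rangle=0\quad\text{for polynomials $f$ of degree at most }2. \end{equation}
We also have the uncertainty inequality
\begin{equation}\label{eq:unc} \langle(x-x_0)^2\rangle\,\|hDu\|^2\ge h^2/4\qquad(x_0\in\R). \end{equation}
Put $\varepsilon=h+|\lambda_1|$, which is small when $\delta$ and $h$ are. Since $\lambda^0(0)=0$ and $(\lambda_1^0)'(0)\ne0$, we have $E=O(\varepsilon)$, and so $\lambda_i=O(\varepsilon)$ for all $i$.

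\emph{The case $n=1$.} With $f=x$, we get $\|hDu\|^2+\langle x^2\rangle=\oh$, which contradicts \eqref{eq:unc}.

\emph{The case $n=2$.} With $f=1$, $x^2$ and $x$, we get, modulo $\oh$,
\[ 3\langle x^2\rangle+\lambda_2=0,\qquad7\langle x^4\rangle+5\lambda_2\langle x^2\rangle+4\lambda_1\langle x\rangle=0,\qquad5\langle x^3\rangle+3\lambda_2\langle x\rangle+2\lambda_1=0. \]
By the Cauchy-Schwarz inequality, these give in turn $\langle x^2\rangle=O(\varepsilon)$, $\langle x^4\rangle=O(\varepsilon^{3/2})$, $\langle x^3\rangle=O(\varepsilon^{5/4})$ and $\lambda_1=O(\varepsilon^{5/4})$. Hence $\varepsilon=O(h)$, and $\|hDu\|^2=O(h^{5/4})$. The left-hand side of \eqref{eq:unc} with $x_0=0$ is then $O(h^{9/4})$, a contradiction.

\emph{The cases $n=3$ and $n=5$.} Let $x_0$ be a real zero of $V'$, which has odd degree, and set $\tilde x=x-x_0$. For small $\varepsilon$,
\[ \tilde xV'(x)=\tilde x\big(V'(x)-V'(x_0)\big)\le-c\big(\tilde x^{n+1}+x_0^{n-1}\tilde x^2\big)+C\varepsilon\tilde x^2. \]
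We use \eqref{eq:virial} with $f=\tilde x$. The remainder can be absorbed, since $\langle\tilde x^2\rangle\ge ch^2$ by \eqref{eq:unc}. We obtain
\[ \|hDu\|^2+\langle\tilde x^{n+1}\rangle+x_0^{n-1}\langle\tilde x^2\rangle\le C\varepsilon\langle\tilde x^2\rangle. \]
Set $\ell=\varepsilon^{1/(n-1)}$. By H\"older's inequality, $x_0=O(\ell)$, and both $\langle x^{n+1}\rangle$ and $\|hDu\|^2$ are $O(\ell^{n+1})$. Then $V'(x_0)=0$ gives $\lambda_2=O(\ell^n)$, and the first identity in \eqref{eq:virial} gives $\lambda_1=O(\ell^{n+1})=O(\varepsilon\ell^2)$. So $\varepsilon=O(h)$ again. For $n=3$, the left-hand side of \eqref{eq:unc} is $O(h^3)$, a contradiction.

For $n=5$, set $\phi(t)=h^{1/8}u(h^{1/4}t)$. The functions $\phi'$ and $t^3\phi$ are bounded in $L^2$, and the polynomials $-h^{-3/2}V(h^{1/4}t)$ have bounded coefficients. By compactness, we get in the limit a function $\phi$ of norm $1$, with $\phi'$ and $t^3\phi$ in $L^2$, such that $\phi''+\varpi\phi=0$ for a real monic polynomial $\varpi$ of degree $6$. The function $|\phi'|^2+\varpi|\phi|^2$ is integrable. For large $t$, it is positive, and its derivative $\varpi'|\phi|^2$ is non-negative. This is a contradiction.

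\emph{The other cases.} For even $n\ge4$, take $V=x^{n+1}-hx$ and set $x=h^{1/n}t$. Then
\[ (hD)^2+V=h^{(n+1)/n}\big((\tilde hD_t)^2+t^{n+1}-t\big),\qquad\tilde h^2=h^{(n-3)/n}. \]
For odd $n\ge7$, take $V=hx^2-x^{n+1}$ and set $x=h^{1/(n-1)}t$. Then
\[ (hD)^2+V=h^{(n+1)/(n-1)}\big((\tilde hD_t)^2+t^2-t^{n+1}\big),\qquad\tilde h^2=h^{(n-5)/(n-1)}. \]
In both cases, $\tilde h$ is a positive power of $h$, and the rescaled potential has a non-degenerate local minimum. The Dirichlet ground state on a small interval around this minimum, multiplied by a cutoff, is an $O(\tilde h^\infty)$ quasimode. In the original variables, it is an $\oh$ quasimode with microsupport $\{0\}$, and its energy tends to $0$. It remains to take a self-adjoint Toeplitz operator with $J^*AJ\equiv(hD)^2+V$ near the origin of a chart.
\end{proof}

Thus, on a level whose critical points are saddles of types $A_1$, $A_2$, $A_3$ or $A_5$, the system \eqref{eq:system} describes the whole spectrum in $I$, with the multiplicities given by corollary \ref{cor:mult}.

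For the operators constructed at the end of the proof, no system of this form does so, however the matrices at the vertices are chosen from the local data. Indeed, add to $A$ the term $h\sigma\sum_eJ_e\varphi_eJ_e^*$, with $\sigma\in\R$. This changes neither the operator near the vertices nor the trapped quasimode, but it multiplies the phase factor of every edge by $e^{-i\sigma}$. The determinant of the system is then a polynomial in $e^{-i\sigma}$, of bounded degree and with constant term $1$. It cannot be negligible for all $\sigma$, whereas the trapped energy is an eigenvalue modulo $\oh$ for all $\sigma$.

\begin{thebibliography}{99}\small
\bibitem{BG} L. Boutet de Monvel and V. Guillemin. \emph{The spectral theory of Toeplitz operators}. Princeton University Press, 1981.
\bibitem{Br} E. Brieskorn. Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen. \emph{Manuscripta Math.} 2, 1970.
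\bibitem{Ch1} L. Charles. Berezin-Toeplitz operators, a semi-classical approach. \emph{Comm. Math. Phys.} 239, 2003.
\bibitem{Ch2} L. Charles. Quasimodes and Bohr-Sommerfeld conditions for the Toeplitz operators. \emph{Comm. Partial Differential Equations} 28, 2003.
\bibitem{Ch3} L. Charles. Symbolic calculus for Toeplitz operators with half-forms. arXiv:math/0602167.
\bibitem{Ch4} L. Charles. Semi-classical properties of geometric quantization with metaplectic correction. arXiv:math/0602168.
\bibitem{CdV} Y. Colin de Verdi\`ere. Singular Lagrangian manifolds and semiclassical analysis. \emph{Duke Math. J.} 116, 2003.
\bibitem{CP} Y. Colin de Verdi\`ere and B. Parisse. Singular Bohr-Sommerfeld rules. \emph{Comm. Math. Phys.} 205, 1999.
\bibitem{DL} A. Deleporte and Y. Le Floch. Regular Bohr-Sommerfeld rules for non-self-adjoint Berezin-Toeplitz operators and complex Lagrangian states. arXiv:2504.00965.
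\bibitem{DZ} S. Dyatlov and M. Zworski. \emph{Mathematical theory of scattering resonances}. AMS, 2019.
\bibitem{FK} K. Fr\k{a}czek and M. Kim. Solving the cohomological equation for locally hamiltonian flows, part I: local obstructions. arXiv:2305.16884.
\bibitem{Fr} J.-P. Fran\c{c}oise. Mod\`ele local simultan\'e d'une fonction et d'une forme de volume. \emph{Ast\'erisque} 59--60, 1978.
\bibitem{Ga} M. Garay. An isochore versal deformation theorem. \emph{Topology} 43, 2004.
\bibitem{HS} B. Helffer and J. Sj\"ostrand. Semi-classical analysis for Harper's equation III. \emph{M\'em. Soc. Math. France} 39, 1989.
\bibitem{HLT} K. Higuchi, V. Louatron and K. Taira. A microlocal Cauchy problem through a crossing point of Hamiltonian flows. arXiv:2504.13693.
\bibitem{KS} T. Kottos and U. Smilansky. Periodic orbit theory and spectral statistics for quantum graphs. \emph{Ann. Physics} 274, 1999.
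\bibitem{LF1} Y. Le Floch. Singular Bohr-Sommerfeld conditions for 1D Toeplitz operators: elliptic case. arXiv:1209.6340.
\bibitem{LF2} Y. Le Floch. Singular Bohr-Sommerfeld conditions for 1D Toeplitz operators: hyperbolic case. arXiv:1309.5322.
\bibitem{Ma} B. Malgrange. \emph{Ideals of differentiable functions}. Oxford University Press, 1966.
\bibitem{MV} N. Martynchuk and S. V\~u Ng\d{o}c. On the symplectic geometry of $A_k$ singularities. arXiv:2305.01814.
\bibitem{NSZ} S. Nonnenmacher, J. Sj\"ostrand and M. Zworski. From open quantum systems to open quantum maps. \emph{Comm. Math. Phys.} 304, 2011.
\bibitem{Se} M. Sebastiani. Preuve d'une conjecture de Brieskorn. \emph{Manuscripta Math.} 2, 1970.
\bibitem{To} J.-C. Tougeron. Id\'eaux de fonctions diff\'erentiables I. \emph{Ann. Inst. Fourier} 18, 1968.
\bibitem{VN} S. V\~u Ng\d{o}c. WKB for semiclassical operators: how to fly over caustics (and more). arXiv:2603.25601.
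\bibitem{ZBAO} V. Zakharov, A. M. Bozkurt, A. Akhmerov and D. Oriekhov. Landau quantization near generalized Van Hove singularities: magnetic breakdown and orbit networks. arXiv:2303.07447.
\bibitem{Zw} M. Zworski. \emph{Semiclassical analysis}. AMS, 2012.
\end{thebibliography}

\end{document}
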